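\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\title{The Combinatorial Gap Theorem at Nearly Optimal Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gap theorem of Barto and Kozik turns weakly consistent lists of at most $d$ local assignments into a global assignment, provided that the lists are given on large enough sets of variables. The best previous bound on the size of these sets, for two layers of lists, was $d^{O(d)}$. We show that $d^2\log^{O(1)}d$ suffices, for every fixed number of layers and independently of the domain, and that $d^2$ is necessary.

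A second argument finds the global assignment in polynomial time. It uses sets whose size is polynomial in both $d$ and the number of layers, and its last layer has asymptotically optimal arity.
\end{abstract}

\maketitle

\section{Introduction}

Carole claims that a system of constraints has a solution, and Paul has doubts. (We borrow both players from Barto and Kozik~\cite{BK}.) The system $\Phi$ is an instance of $m$-CSP: it has variables $V$ and domain $A$, and each constraint involves at most $m$ variables. Paul names two numbers $k_0>k_1$. For every set of $k_0$ or $k_1$ variables, Carole writes down at most $d$ partial solutions on that set. Paul only checks that, whenever a small set lies inside a large one, some entry for the large set extends some entry for the small one.

If the two numbers are suitably large, then Carole can pass this check only when $\Phi$ is solvable. This is the Combinatorial Gap Theorem of~\cite{BK}. But Paul has to read about $|V|^{k_0}$ lists. How small can he make his numbers?

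The answer is $d^2$, up to logarithmic factors.

\begin{theorem}\label{thm:intro}
For all $m,d$ there are $k_0>k_1$ with $k_0=O(md^2\log^{25}(2d))$ such that, over any domain, Carole cannot pass the check for an unsolvable instance with at least $k_0$ variables. No pair with $k_1<d^2$ has this property, even for $m=2$ and $A=\{0,1\}$.
\end{theorem}

We prove this in the generality of the Main Theorem of~\cite{BK}, which has $r+1$ layers of lists and no underlying instance. The upper bound is Theorem~\ref{thm:main} and the lower bound is Theorem~\ref{thm:lower}.

\subsection{Earlier bounds}

Barto and Kozik used their theorem to prove the Baby PCP Theorem and to construct reductions between promise CSPs. In both applications the largest arity $k_0$ governs the exponent of the running time. Their arities come from a nested recursion, depend on $|A|$, and are far from polynomial in $d$. They asked whether a combinatorial argument can match the moderate domain sizes of the Parallel Repetition Theorem~\cite{Raz}.

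The closest later work is by Guruswami, Ren and Sandeep~\cite{GRS}. For binary constraints and two layers they removed the dependence on $A$, with arities $k_1=(2d)^{3d}$ and $k_0=(2d)^{3d+2}$. From this they deduced a parameterized hardness result, Baby PIH. We know of no better bound for two layers, and of no improvement on~\cite{BK} for more layers.

\subsection{The new arguments}

Both earlier proofs shorten the lists by one entry at a time, and pay at least a multiplicative factor in arity for each entry. We treat all entries at once.

We sample about $d^2$ small sets of variables from a distribution, and read off their values from a random entry of the list on their union. A direct product theorem shows that these values are often close to a single global function. If there is no solution, then some further small set either destroys this agreement or receives an unpredictable value. Kakutani's theorem, used as in the existence proof for Nash equilibria, provides a distribution supported only on such sets. A counting argument shows that they must be rare, which is a contradiction.

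The direct product theorem follows the local-then-global decoding scheme of Dinur and Goldenberg~\cite{DG} and of Impagliazzo, Kabanets and Wigderson~\cite{IKW}. We need a version that works for success probability close to the reciprocal of the number of samples, and that loses only a constant factor in this probability. We obtain it by fixing a few samples and applying global hypercontractivity~\cite{KLLM,KLM}.

This proof gives no efficient algorithm. We therefore give a second, geometric proof, which computes the solution in polynomial time and needs arities bounded by a larger polynomial (Theorem~\ref{thm:alg}). Like~\cite{BK,GRS}, it passes to the sets that contain a suitable witness. Each of its steps halves an error and costs only a constant factor in arity.

\section{Main Theorem}

We use the terminology of~\cite{BK}. The sets $V$ and $A$ are finite, $\log$ is binary, and $f|_U$ is the restriction of $f$ to $U$. Sets of functions are restricted elementwise.

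A \emph{partial assignment system} (PAS) $\I$ of arity $k$ gives a nonempty set $\I(U)\subseteq A^U$ for each $U\in\binom Vk$. A map $b\in A^V$ is an \emph{$m$-solution} of $\I$ if each $Y\in\binom Vm$ has a superset $U\in\binom Vk$ with $b|_Y\in\I(U)|_Y$.

Consider PASes $\I_0,\dots,\I_r$ of arities $k_0\ge\dots\ge k_r$, where always $|V|\ge k_0$. The sequence has \emph{value} at most $d$ if all sets $\I_i(U)$ have at most $d$ elements. It is \emph{consistent} if every chain $U_0\supseteq\dots\supseteq U_r$ with $|U_i|=k_i$ has indices $i<j$ such that $\I_i(U_i)|_{U_j}$ meets $\I_j(U_j)$.

Below, $m,r,d$ are positive integers and $C$ denotes a sufficiently large absolute constant, not always the same one.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that $k_r$ and all the differences $k_{i-1}-k_i$ are at least
\[
Cmr^2d^2\log^{25}(2rd).
\]
Then in every consistent sequence of arities $k_0,\dots,k_r$ and value at most $d$, some $\I_i$ has an $m$-solution.
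\end{theorem}

Thus one can take $k_0=O(mr^3d^2\log^{25}(2rd))$, whatever $A$ is. We have not optimized the power of the logarithm.

\begin{theorem}[Algorithmic version]\label{thm:alg}
The same conclusion holds if $k_r\ge rd(d+1)-1$ and all the differences $k_{i-1}-k_i$ are at least $m(2rd)^C$. In this case, for fixed $A$ and fixed numerical parameters, an $m$-solution of some $\I_i$ can be found in polynomial time.
\end{theorem}

Both theorems are proved in Sections~\ref{sec:layers}--\ref{sec:alg}.

For an $m$-CSP instance $\Phi$, let $\val_{k_0,\dots,k_r}(\Phi)$ be the least value of a consistent sequence of these arities made of partial solutions of $\Phi$, or $\infty$ if there is none.

\begin{corollary}\label{cor:gap}
For arities as in Theorem~\ref{thm:main} or Theorem~\ref{thm:alg}, every unsolvable $m$-CSP instance $\Phi$ has $\val_{k_0,\dots,k_r}(\Phi)>d$.
\end{corollary}

\begin{proof}
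An $m$-solution of a PAS made of partial solutions satisfies every constraint.
\end{proof}

\section{A lower bound and the Baby PCP Theorem}

\begin{theorem}\label{thm:lower}
Let $k_0\ge\dots\ge k_r\ge1$ and $k_r<rd^2$. There is an unsolvable $2$-CSP instance $\Phi$ over $\{0,1\}$ with $\val_{k_0,\dots,k_r}(\Phi)\le d$.
\end{theorem}

\begin{proof}
Put $N=rdk_0$ and $V=\{0,\dots,N\}$. The constraints are $f(0)=0$, $f(N)=1$, and $f(e-1)=f(e)$ for $e\in[N]=\{1,\dots,N\}$. Let $g_e$ be the indicator function of $\{e,\dots,N\}$. Then $g_e|_U$ is a partial solution unless $U$ contains both $e-1$ and $e$, in which case we say that $U$ \emph{covers} $e$.

Split $[N]$ into $rd$ intervals of length $k_0$, and give $d$ of them to each of the layers $0,\dots,r-1$. No set of at most $k_0$ variables covers a whole interval. For $i<r$, let $\I_i(U)$ contain, for each interval of layer $i$, one function $g_e|_U$ with $e$ an uncovered element of that interval.

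For $W\in\binom V{k_r}$, choose an interval $J$ with $|W\cap J|<d$. Let $\I_r(W)$ consist of all $g_e|_W$ with $e\in J$ not covered by $W$. Since $g_e$ and $g_{e+1}$ differ only at $e$, this list has at most $d$ entries.

Take a chain ending in $W$, and let $i$ be the layer that owns $J$. The element of $J$ chosen for $U_i$ is not covered by $W$. Hence $\I_i(U_i)|_W$ meets $\I_r(W)$.
\end{proof}

Together with Corollary~\ref{cor:gap}, this proves Theorem~\ref{thm:intro}. It also shows that, for $m\ge2$, the least possible last arity lies between $rd^2$ and $rd^2+rd-1$.

The Baby PCP reduction of~\cite{BK} replaces each set of $k_i$ variables by one variable, which ranges over the partial solutions on that set. For Boolean instances and fixed $m\ge2$ and $r$, our results show that the domain size this reduction needs for gap $d$ is $2^{d^{2+o(1)}}$. So no analysis of this reduction can give the polynomial domain size that follows from the PCP Theorem and~\cite{Raz}. This settles the question of Barto and Kozik for their construction, though not for other possible constructions.

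The main theorem of~\cite{GRS} concerns lists of at most $d$ partial solutions of a $2$-CSP on all $t$-sets, any two of which contain compatible entries. Such lists give a consistent pair of PASes: for each smaller set, restrict the list of any $t$-set containing it. That theorem therefore holds with $t=O(d^2\log^{25}(2d))$ in place of $(2d)^{3d+2}$.

\section{Conclusion}

The optimal exponent of $d$ in the gap theorem is $2$. Three questions remain open. First, we do not know whether the logarithms can be removed, so that $k_0=O(d^2)$ for fixed $m$ and $r$. Second, our bounds on $k_0$ are linear in $r$ from below and nearly cubic from above, and we have not determined the joint dependence on $m$ and $d$. Third, at the arities of Theorem~\ref{thm:main} we prove only that a solution exists. This is enough for reductions between decision problems, but search problems still need the larger arities of Theorem~\ref{thm:alg}.

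\section{Appendix: From layers to a single system}\label{sec:layers}

A \emph{$(K,D)$-system} $\LL$ gives a nonempty set $\LL(U)\subseteq A^U$ of size at most $D$ for every $U\subseteq V$ with $|U|\le K$. No consistency is assumed. A partial assignment is \emph{allowed} if it is a restriction of a member of some $\LL(U)$. An \emph{$m$-solution} of $\LL$ is a map in $A^V$ whose restrictions to sets of size at most $m$ are all allowed.

A set $X$ is \emph{$d$-evasive} if for every $H\subseteq A^X$ with $|H|\le d$ there is $U\supseteq X$ with $|U|\le K$ and $\LL(U)|_X\cap H=\emptyset$.

\begin{prop}\label{prop:exist}
If $K\ge CmDd\log^{25}(2Dd)$, then every $(K,D)$-system has an $m$-solution or a $d$-evasive set.
\end{prop}

\begin{prop}\label{prop:alg}
If $K\ge m(2Dd)^C$, then every $(K,D)$-system has an $m$-solution or a $d$-evasive set of size less than $D(d+1)$. For fixed $A,K,D,d,m$, one of the two can be found in polynomial time.
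\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alg}]
Take $K$ from the corresponding proposition, with $D=rd$ and with $rm$ in place of $m$. Let $K_0\le K$ bound the size of the evasive set, so $K_0=K$ in the first case and $K_0=rd(d+1)-1$ in the second. Our hypotheses give $k_r\ge K_0$ and $k_{j-1}\ge k_j+2K$.

Suppose that no $\I_i$ has an $m$-solution. Call a chain $U_0\supseteq\dots\supseteq U_j$ of sizes $k_0,\dots,k_j$ \emph{bad} if $\I_i(U_i)|_{U_{i'}}$ is disjoint from $\I_{i'}(U_{i'})$ for all $i<i'\le j$. We show by induction on $j$ that every set $B$ with $|B|\le k_j-K_0$ is contained in the last member $U_j$ of a bad chain. For $j=r$ this contradicts consistency.

The case $j=0$ is trivial. For $j>0$, fix $P\supseteq B$ of size $k_j$. For each $Y$ with $|Y|\le K$, induction gives a bad chain $U^Y_0\supseteq\dots\supseteq U^Y_{j-1}$ with $P\cup Y\subseteq U^Y_{j-1}$. Define a $(K,D)$-system by
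\[
\LL(Y)=\bigcup_{i<j}\I_i(U_i^Y)|_Y .
\]
It has no $rm$-solution. Indeed, any $b\in A^V$ fails to be an $m$-solution of $\I_i$ on some $m$-set $Y_i$, and then its restriction to $\bigcup_{i<j}Y_i$ is not allowed.

So there is a $d$-evasive set $X$ with $|X|\le K_0$. Choose $U_j$ of size $k_j$ with $B\cup X\subseteq U_j\subseteq P\cup X$. Then choose $Y\supseteq X$ such that $\LL(Y)|_X$ avoids $\I_j(U_j)|_X$. The chain $U_0^Y\supseteq\dots\supseteq U_{j-1}^Y\supseteq U_j$ is bad, which completes the induction.

With Proposition~\ref{prop:alg}, this induction is a recursive procedure of depth $r$, with polynomially many calls at each level. It returns either a bad chain or an $m$-solution of some $\I_i$.
\end{proof}

\section{Appendix: Proof of Proposition~\ref{prop:exist}}\label{sec:exist}

Throughout this section $\eps>0$ is sufficiently small, $\Lambda=\lceil\ln(1/\eps)\rceil$, and $\eps^{-1}\le n\le\eps^{-2}$. Asymptotic notation refers to $\eps\to0$ and is uniform in all other data.

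\subsection{Tools}

Let $Q$ be a finite set of \emph{questions} with a distribution $\sigma$, and let $\Sigma$ be a finite set of \emph{answers}. For $G,G':Q\to\Sigma$ put $\dist(G,G')=\Pr_{q\sim\sigma}[G(q)\ne G'(q)]$. Call $G$ and $G'$ \emph{$\Delta$-close} if $n\dist(G,G')\le8\Delta$. We use two consequences of the Chernoff bounds.

\begin{itemize}
\item[(C1)] Fix $G,G'$ and draw between $n/2$ and $n$ independent questions. Except with probability $e^{-\Delta/2}$, the functions differ on at most $16\Delta$ of these questions if they are $\Delta$-close, and on more than $2\Delta$ of them otherwise.

\item[(C2)] Let $y_1,\dots,y_n$ be independent and identically distributed, and let $E$ be an event such that $\Pr[E\mid y_1,\dots,y_n]$ is symmetric. If $\Pr[y_1\in\B]\ge\Lambda^2/n$, then
\[
\tfrac12\Pr[E]-o(\eps)\le\Pr[E\mid y_1\in\B]\le2\Pr[E]+o(\eps).
\]
\end{itemize}
To see (C2), let $J$ count the indices with $y_i\in\B$. The middle term equals $\E[J1_E]/\E J$, and $J$ is within a factor $2$ of $\E J$ except with probability $2e^{-\Lambda^2/8}$.

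Give $Q^n$ the product measure. A \emph{restriction} $z$ fixes $|z|$ coordinates to values in the support of $\sigma$, and $f_z$ is the resulting function of the other coordinates. The empty restriction is permitted. We write $f=\sum_If^{=I}$ for the orthogonal Efron--Stein decomposition, and $T_\theta f=\sum_I\theta^{|I|}f^{=I}$. Equivalently, $T_\theta$ averages over resampling each coordinate independently with probability $1-\theta$. We need the following case of the inequality of Keller, Lifshitz and Marcus, valid for any number of coordinates.

\begin{theorem}[{\cite[Theorem 1.3]{KLM}}]\label{thm:klm}
Let $p\ge3$ and $\theta=1/(64p)$. If a real function $g$ satisfies $\|g_z\|_2\le2^{|z|}\|g\|_2$ for all restrictions $z$, then $\|T_\theta g\|_p\le\|g\|_2$.
\end{theorem}

\begin{lemma}\label{lem:hyper}
For such $p$ and $\theta$, every function $f$ with values in $[0,1]$ satisfies
\[
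\|T_\theta f\|_2\le\max_z\,2^{-|z|}(\E f_z)^{1-1/p}.
\]
\end{lemma}

\begin{proof}
Choose $z$ maximizing $2^{-|z|}\|T_\theta(f_z)\|_2$ and put $g=T_\theta(f_z)$. For a further restriction $y$, the function $g_y$ is an average of functions $T_\theta(f_{z\cup y'})$ with $|y'|=|y|$. Hence $\|g_y\|_2\le2^{|y|}\|g\|_2$. H\"older's inequality and Theorem~\ref{thm:klm} give
\[
\|g\|_2^2=\langle f_z,T_\theta g\rangle\le(\E f_z)^{1-1/p}\|g\|_2 .
\]
Finally, $\|T_\theta f\|_2\le2^{-|z|}\|g\|_2$ by the choice of $z$.
\end{proof}

\subsection{A direct product theorem}

An \emph{interview} is an exchangeable random sequence $(q_1,a_1),\dots,(q_n,a_n)$ in $Q\times\Sigma$ whose questions $q_i$ are independent with law $\sigma$. For $G:Q\to\Sigma$, let $N_G$ be the number of indices $i$ with $a_i\ne G(q_i)$. Let $N_G^{>u}$ count only those with $i>u$.

\begin{prop}\label{prop:dp}
Suppose that for every $u\le n$ and every possible value $x$ of $q_{[u]}$ there is $h$ with $\Pr[a_{[u]}=h\mid q_{[u]}=x]\ge\eps$. Put $s=\Lambda^4$. Then there are $G:Q\to\Sigma$ and $z\in Q^s$ such that
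\[
\Pr[N_G\le\Lambda^{19}\mid q_{[s]}=z]\ge\eps/50 .
\]
\end{prop}

\begin{proof}
We may assume that $\sigma$ has full support. Put
\[
\ell=2\Lambda,\qquad t=\lfloor n/\Lambda^{13}\rfloor,\qquad \eta=4\Lambda^2/t=o(1),\qquad \Delta_0=64\eta n=\Theta(\Lambda^{15}).
\]

\emph{Step 1: local decoding.} We find $u<2t$, a set $\F_0\subseteq Q^u$ of measure at least $\eps^\ell/2$, and functions $G_x$ such that
\begin{equation}\label{eq:local}
\Pr[N^{>u}_{G_x}\le\Delta_0\mid q_{[u]}=x]\ge\eps/4\qquad\text{for all }x\in\F_0 .
\end{equation}

For $j\le u$ let
\[
M(j,u)=\E\sum_h\Pr[a_{[j]}=h\mid q_{[u]}]^\ell .
\]
This quantity is nonincreasing in $j$, nondecreasing in $u$, and lies in $[\eps^\ell,1]$. Averaging telescoping sums over $0\le j<t\le u<2t$, we find $j,u$ for which the nonnegative numbers
\[
\eta_1=\ln\frac{M(j,u+1)}{M(j,u)},\qquad \eta_2=\ln\frac{M(j,u+1)}{M(j+1,u+1)}
\]
have sum at most $2\ell\Lambda/t=\eta$.

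Let $v=(x,h)$ stand for an event $\{q_{[u]}=x,\ a_{[j]}=h\}$ of positive probability, and put $P_v=\Pr[a_{[j]}=h\mid q_{[u]}=x]$. For $q\in Q$ let
\[
\xi=\Pr[a_{[j]}=h\mid q_{[u]}=x,\ q_{u+1}=q]/P_v .
\]
Let $G_v(q)$ be a most likely value of $a_{u+1}$ given $v$ and $q_{u+1}=q$, and let $\mu$ be its conditional probability. (If $\xi=0$, choose $G_v(q)$ arbitrarily and put $\mu=1$.) Then $\E_{q\sim\sigma}\xi=1$, and
\[
\operatorname{err}(v):=\Pr[a_{u+1}\ne G_v(q_{u+1})\mid v]=\E_{q\sim\sigma}\,\xi(1-\mu).
\]

Let $\E^*$ denote expectation when $v$ is drawn with probability $\sigma^u(x)P_v^\ell/M(j,u)$ and, independently, $q\sim\sigma$. Then $\E^*\xi^\ell=e^{\eta_1}$. Exchanging positions $j+1$ and $u+1$ gives $M(j+1,u+1)\le M(j,u)\,\E^*[\xi^\ell\mu]$. Therefore
\[
\E^*\xi^\ell-1\le2\eta_1,\qquad \E^*[\xi^\ell(1-\mu)]\le e^{\eta_1}(1-e^{-\eta_2})\le2\eta_2 .
\]
We also have the pointwise inequality
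\[
\xi(1-\mu)\le4\xi^\ell(1-\mu)+4\bigl(\xi^\ell-1-\ell(\xi-1)\bigr).
\]
Indeed, both terms on the right are nonnegative. If $\xi\ge1-1/\ell$, then $\xi^{\ell-1}\ge1/4$. Otherwise the second term is at least $4(1-1/\ell)^\ell\ge1$. It follows that $\E^*\operatorname{err}(v)\le8\eta$.

Under this distribution, $\operatorname{err}(v)>32\eta$ has probability at most $1/4$, and $P_v<\eps/2$ has probability at most $(\eps/2)^{\ell-1}/\eps^\ell\le1/4$. Call the remaining $v$ \emph{good}. Let $\F_0$ consist of those $x$ for which some $v=(x,h)$ is good, and put $G_x=G_v$ for one such $v$. Since $\sum_hP_{(x,h)}^\ell\le1$, the measure of $\F_0$ is at least $M(j,u)/2\ge\eps^\ell/2$. Given a good $v$, the mean of $N_{G_v}^{>u}$ is at most $\Delta_0/2$. Markov's inequality yields \eqref{eq:local}.

\emph{Step 2: one function for many $x$.} Say that $x,y\in Q^u$ are \emph{$\lambda$-correlated} if each coordinate is independently shared with probability $\lambda$, and is otherwise sampled separately for $x$ and $y$. For such a pair put
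\[
\kappa(\lambda)=\E\Bigl[1_{\F_0}(x)1_{\F_0}(y)\exp\Bigl(-\frac{n\dist(G_x,G_y)}{8\Delta_0}\Bigr)\Bigr].
\]

For $\omega\in\{0,1\}^u$ let $x^\omega=(q_{i+\omega_iu})_{i\le u}$. Let $B_\omega$ be the event that $x^\omega\in\F_0$ and $N^{>2u}_{G_{x^\omega}}\le\Delta_0$. By \eqref{eq:local} and exchangeability, $\Pr[B_\omega]\ge\eps^{\ell+1}/8$. For independent uniform $\omega,\omega'$, the pair $x^\omega,x^{\omega'}$ is $\frac12$-correlated, and Cauchy--Schwarz gives $\Pr[B_\omega\cap B_{\omega'}]\ge\eps^{2\ell+2}/64$. On this intersection the two decoded functions differ on at most $2\Delta_0$ of the last $n-2u$ questions. By (C1),
\[
\kappa(1/2)\ge e^{-1}\bigl(\eps^{2\ell+2}/64-e^{-\Delta_0/2}\bigr)\ge e^{-O(\Lambda^2)} .
\]

The kernel $1-\dist$ is positive semidefinite, and hence so is $e^{-\beta\dist}$ for $\beta>0$. The integrand of $\kappa$ is thus $\langle\phi(x),\phi(y)\rangle$ for some vectors $\phi(x)$ of norm at most $1$. Decomposing $\phi$ gives $\kappa(\lambda)=\sum_iW_i\lambda^i$, where $W_i\ge0$ and $\sum_iW_i\le1$. By Jensen's inequality,
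\[
\kappa(1/n)\ge\kappa(1/2)^{\log n}\ge3e^{-p}
\]
for an integer $p=\Theta(\Lambda^3)$.

A $\frac1n$-correlated pair has at least $p$ shared coordinates with probability at most $1/p!\le e^{-p}$. Put $\Delta_1=p\Delta_0=\Theta(\Lambda^{18})$. Pairs whose functions are not $\Delta_1$-close contribute at most $e^{-p}$ to $\kappa(1/n)$. So we can fix $y\in\F_0$ and a set of fewer than $p$ shared coordinates with the following property. For $G=G_y$, the set
\[
\F=\{x\in\F_0: G_x\text{ is $\Delta_1$-close to }G\}
\]
has conditional measure at least $e^{-p}$, given that $x$ agrees with $y$ on the shared coordinates.

\emph{Step 3: recovering probability of order $\eps$.} Choose a restriction $z$ of $Q^u$ maximizing $2^{-|z|}\E(1_\F)_z$. Put $\varphi=(1_\F)_z$ and $\alpha=\E\varphi$. The maximum is at least $e^{-2p}$, so $|z|\le3p$ and $\alpha\ge e^{-2p}$. Every further restriction $z'$ has $\E\varphi_{z'}\le2^{|z'|}\alpha$. With $\theta=1/(64p)$, Lemma~\ref{lem:hyper} gives
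\begin{equation}\label{eq:phi}
\|T_\theta\varphi\|_2\le\alpha^{1-1/p}\le e^2\alpha .
\end{equation}

From now on condition the interview on $z$. The free positions remain exchangeable. By \eqref{eq:local} and (C1),
\[
\Pr[q_{[u]}\in\F,\ N_G^{>u}\le17\Delta_1]\ge\alpha\eps/5 .
\]
Suppose that $N_G^{>u}\le17\Delta_1$ but $N_G>35\Delta_1$. Then there are $N'\ge34\Delta_1$ disagreements with $G$ in free positions, and at least half of them lie in $[u]$. Given $N'$, these disagreements form a uniformly random set of that size, so this has probability at most $2^{N'}(u/n)^{N'/2}\le2^{-34\Delta_1}=o(\alpha\eps)$.

Let $F$ be the probability of $N_G\le35\Delta_1$ given all the questions. It is a symmetric function of the free coordinates, and we have shown that $\langle\varphi,F\rangle\ge\alpha\eps/6$.

By symmetry, $\|F^{=I}\|_2$ depends only on $|I|$. Among the sets $I$ of free coordinates of a given size, the fraction contained in $[u]$ is at most $(u/n)^{|I|}\le\theta^{4|I|}$. Since $\varphi$ depends only on coordinates in $[u]$, Cauchy--Schwarz gives
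\[
\langle\varphi,F\rangle\le\|T_\theta\varphi\|_2\Bigl(\sum_{I\subseteq[u]}\theta^{-2|I|}\|F^{=I}\|_2^2\Bigr)^{1/2}\le\|T_\theta\varphi\|_2\,\|T_\theta F\|_2 .
\]
With \eqref{eq:phi}, this yields $\|T_\theta F\|_2\ge\eps/45$. By Lemma~\ref{lem:hyper} there is a further restriction $z'$ with $|z'|=O(\Lambda)$ and $\E F_{z'}\ge(\eps/45)^{p/(p-1)}\ge\eps/50$.

Now $35\Delta_1\le\Lambda^{19}$ and $|z|+|z'|\le s$. By averaging we may fix more coordinates, until exactly $s$ are fixed. By exchangeability we may take them to be the first $s$.
\end{proof}

\subsection{Useful questions and useful contexts}

Let $\LL$ be a $(K,D)$-system with no $d$-evasive set. Let $\eps$ be the minimum of $1/(Dd)$ and a small absolute constant. Put
\[
n=\lceil\Lambda^{20}/\eps\rceil,\quad s=\Lambda^4,\quad \Delta=\Lambda^{19},\quad \Delta'=17\Delta,\quad \delta=\eps/50,\quad \delta'=\delta/3 .
\]
The hypothesis of Proposition~\ref{prop:exist} gives $K\ge mn(s+1)$.

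A question is now a pair $(Y,Z)$ with $Y\subseteq Z\subseteq V$ and $|Z|\le m$, and answers are partial assignments. A \emph{context} is an $s$-tuple of questions. Given distributions $\sigma$ on questions and $\tau$ on contexts, consider the following experiment.
\begin{enumerate}
\item Draw $q_1,\dots,q_n$ from $\sigma$ and $c_1,\dots,c_n$ from $\tau$, all independently.
\item Each of the $n(s+1)$ questions $(Y,Z)$ so obtained contributes either $Y$ or $Z$, according to its own fair coin. Let $U$ be the union of the contributions.
\item Draw $f$ uniformly from $\LL(U)$. The answer to $q_i=(Y,Z)$ is $a_i=f|_Y$.
\end{enumerate}
Write $P$ for the resulting probability. Write $P^q$ when $q_1$ is set to $q$, and $P_c$ when $c_1$ is set to $c$. These are defined even if $q$ or $c$ lies outside the support, and all three are continuous in $(\sigma,\tau)$.

A context $c$ is \emph{useful} at $(\sigma,\tau)$ if $P_c[N_G\le\Delta]\ge\delta$ for some $G$.

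\begin{lemma}\label{lem:context}
At every $(\sigma,\tau)$ there is a useful context.
\end{lemma}

\begin{proof}
Run the experiment with $n+s$ questions $q_i$ and $n-1$ contexts. This is an interview of length $n+s$. Fix its first $u$ questions, and let $X$ be the union of their first components. Then $X\subseteq U$ always. Since $X$ is not evasive, some set of at most $d$ assignments meets $\LL(U)|_X$ for every $U$ that can occur. One of these assignments equals $f|_X$ with probability at least $1/(Dd)\ge\eps$.

So Proposition~\ref{prop:dp} applies and gives $G$ and $z$. Conditioned on its first $s$ questions being $z$, the rest of this interview has law $P_z$. Thus $z$ is useful.
\end{proof}

Put $w(G)=P[N_G\le\Delta']$, and call $G$ \emph{heavy} if $w(G)\ge\delta'$. Let $E_G$ be the event $N_G^{>1}\le17\Delta'$. A question $q$ is \emph{useful} at $(\sigma,\tau)$ if at least one of the following holds:
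\begin{itemize}
\item[(i)] $w(G)\le\delta'$ for every $G$;
\item[(ii)] for some heavy $G$, we have $P^q[E_G]\le\delta'/4$;
\item[(iii)] for some heavy $G$, we have $P^q[E_G,\ a_1\ne a]\ge\delta'/16$ for every answer $a$.
\end{itemize}

\begin{lemma}\label{lem:question}
If no question is useful at some $(\sigma,\tau)$, then $\LL$ has an $m$-solution.
\end{lemma}

\begin{proof}
Since (i) fails, we can fix a heavy $G$. For $|Z|\le m$ and $g\in A^Z$, let $\nu_Z(g)$ be the probability that $E_G$ holds and $f|_Z=g$, when the contribution of the first question is set to $Z$. This is well defined because $E_G$ depends on the first question only through its contribution.

Since (ii) fails for $(Z,Z)$, the measure $\nu_Z$ has total mass greater than $\delta'/4$. Let $Y\subseteq Z$. Since (iii) fails for $(Y,Z)$, there is an answer $a$ outside which both $\nu_Y$ and the marginal of $\nu_Z$ on $Y$ have mass less than $\delta'/8$.

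Taking $Y=Z$, we see that a single assignment $b_Z$ carries more than half of $\nu_Z$. In particular, $b_Z$ is allowed. For general $Y\subseteq Z$ we get $b_Z|_Y=a=b_Y$. So the $b_Z$ are the restrictions of one map in $A^V$.
\end{proof}

\subsection{The fixed point}

Suppose that $\LL$ has no $m$-solution. Then useful questions and useful contexts exist at every $(\sigma,\tau)$. Each question or context is useful on a closed set of pairs $(\sigma,\tau)$, because there are only finitely many functions $G$.

Map $(\sigma,\tau)$ to the set of pairs of distributions supported on the questions and contexts useful at $(\sigma,\tau)$. This correspondence has a closed graph and nonempty convex values. By Kakutani's theorem~\cite{Kak}, there is a pair $(\sigma,\tau)$ at which everything in the supports of $\sigma$ and $\tau$ is useful. Fix this pair. We show that the useful questions have $\sigma$-measure $o(1)$, which is a contradiction.

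\emph{Condition \textup{(i)} fails.} For each $c$ in the support of $\tau$, choose $G_c$ witnessing that $c$ is useful. Let $\B_c$ be the set of $c'$ in the support for which $G_{c'}$ is $\Delta$-close to $G_c$. We claim that $\tau(\B_c)\ge\Lambda^2/n$ for some $c$.

Suppose not, and let $J=\{j:N_{G_{c_j}}\le\Delta\}$. By (C1) and the Chernoff bound, the following two statements hold with probability $1-o(1/n)$: the functions $G_{c_j}$ with $j\in J$ are pairwise $\Delta$-close, and each $G_{c_j}$ is $\Delta$-close to $G_{c_i}$ for at most $2\Lambda^2$ other indices $i$. Hence $\E|J|\le2\Lambda^2+2$. But $\E|J|\ge n\delta\ge\Lambda^{20}/50$. This proves the claim.

For such a $c$, (C1) gives $P_{c'}[N_{G_c}\le17\Delta]\ge\delta-o(\eps)$ for all $c'\in\B_c$. Applying (C2) to the contexts, we get $w(G_c)\ge\delta/2-o(\eps)>\delta'$.

\emph{Few questions satisfy \textup{(ii)}.} Take a maximal family $G_1,\dots,G_R$ of heavy functions, no two of which are $\Delta'$-close. The events $N_{G_i}\le\Delta'$ have probability at least $\delta'$ each. By (C1), any two of them intersect in probability at most $e^{-\Delta'/2}$. Therefore $R\le2/\delta'$, since otherwise the union of $\lceil2/\delta'\rceil$ of them would have probability $2-o(1)$ or more. Every heavy function is $\Delta'$-close to some $G_i$.

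If $q$ satisfies (ii), then (C1), applied to $q_2,\dots,q_n$, shows that
\[
P^q[N_{G_i}\le\Delta']\le\delta'/4+o(\eps)
\]
for some $i$. For each $i$, the set of such $q$ has measure less than $\Lambda^2/n$, by (C2) and $w(G_i)\ge\delta'$. In total these questions have measure at most $R\Lambda^2/n=o(1)$.

\emph{Few questions satisfy \textup{(iii)}.} If $q$ satisfies (iii), then (C1) similarly gives an $i$ with
\begin{equation}\label{eq:split}
P^q[N_{G_i}\le34\Delta',\ a_1\ne G_i(q)]\ge\delta'/17 .
\end{equation}
Form a graph on $G_1,\dots,G_R$ by joining the pairs that are $34\Delta'$-close. Let $\B$ be the set of questions on which two functions in the same component differ. A spanning forest has fewer than $R$ edges, so $\sigma(\B)=O(R\Delta'/n)=O(1/\Lambda)$.

Call a position $l$ \emph{faulty} if $q_l\notin\B$ and $a_l\ne G_i(q_l)$ for some $i$ with $N_{G_i}\le34\Delta'$. By (C1), with probability $1-o(\eps)$ all functions $G_i$ with $N_{G_i}\le34\Delta'$ lie in one component. They then agree outside $\B$, so at most $34\Delta'$ positions are faulty. By exchangeability, position $1$ is faulty with probability at most $34\Delta'/n+o(\eps)=o(\eps)$. Comparing this with \eqref{eq:split}, we see that the questions outside $\B$ satisfying (iii) have measure $o(1)$.

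This completes the proof of Proposition~\ref{prop:exist}.\qed

\section{Appendix: Proof of Proposition~\ref{prop:alg}}\label{sec:alg}

\subsection{Working with vectors}

Fix a system $\LL$ with lists of size at most $D$. For a nonnegative vector $v$ indexed by $A^U$ and for $X\subseteq U$, put
\[
(\pi_Xv)(h)=\Bigl(\sum_{f|_X=h}v(f)^2\Bigr)^{1/2}.
\]
These maps compose as restrictions do. They preserve the Euclidean norm, and they increase neither Euclidean distances nor the $\ell_1$-norm.

A \emph{field of range $K$} consists of nonnegative vectors $v_U$, one for each $|U|\le K$, that are supported on allowed assignments and satisfy $\|v_U\|_2\le1$ and $\|v_U\|_1\le\sqrt D$. Its \emph{error} is the maximum of $\|\pi_Xv_U-v_X\|_2$ over $X\subseteq U$. For $|X\cup W|\le K$ put
\[
\Gamma(X,W)=\{\pi_Xv_U: X\cup W\subseteq U,\ |U|\le K\}.
\]

The \emph{centre} $c$ and the \emph{radius} $\rad\Gamma$ of a finite set $\Gamma$ are those of its smallest enclosing Euclidean ball. Recall that $c$ is a convex combination $\sum_i\lambda_ix_i$ of points of $\Gamma$ on the boundary of that ball. Hence, for every point $c'$,
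\begin{equation}\label{eq:ball}
\sum_i\lambda_i\|x_i-c'\|_2^2=\rad^2\Gamma+\|c-c'\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:centre}
Let $0=\rho_0\le\dots\le\rho_J$ with $J\ge1$. Consider a field of range $K$ in which every $\Gamma(X,W)$ has squared radius at most $\rho_J$. Then for some $j<J$ there is a field of range $K/4^{J+1}$ and error at most $2\sqrt{\rho_{j+1}-\rho_j}$. Each of its vectors has the same Euclidean norm as the centre of some $\Gamma(X,W)$ of squared radius at most $\rho_{j+1}$.
\end{lemma}

\begin{proof}
Put $s_j=K/4^{j+1}$. Call $X$ \emph{$j$-wide} if $|X|\le s_1+\dots+s_j$ and $\rad^2\Gamma(X,W)\ge\rho_j$ whenever $|W|\le s_j$. The empty set is $0$-wide. Take a $j$-wide set $X$ with $j<J$ as large as possible.

For every $|Y|\le s_{j+1}$ there is $W_Y$ with $|W_Y|\le s_{j+1}$ and $\rad^2\Gamma(X\cup Y,W_Y)\le\rho_{j+1}$. This follows from the maximality of $j$, or from the hypothesis if $j+1=J$. Let $c_Y$ be the centre of this set. The new field consists of the vectors $\pi_Yc_Y$, and only its error needs checking.

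Let $Y\subseteq Z$ with $|Z|\le s_{j+1}$, and put $W=Z\cup W_Y\cup W_Z$. Then $|W|\le s_j$. The set $\Gamma(X\cup Y,W)$ has squared radius at least $\rho_j$, because $\pi_X$ maps it onto $\Gamma(X,W)$. It lies in the balls of radius $\sqrt{\rho_{j+1}}$ around both $c_Y$ and $\pi_{X\cup Y}c_Z$. By \eqref{eq:ball}, these two points are within $\sqrt{\rho_{j+1}-\rho_j}$ of its centre. Applying $\pi_Y$ gives the bound on the error.
\end{proof}

\subsection{Finding the solution}

First search for a set $X$ and $d+1$ supersets $U$ whose lists $\LL(U)|_X$ are pairwise disjoint. If they exist, these lists contain at most $D(d+1)$ functions in total. Fewer than $D(d+1)$ coordinates, chosen greedily, distinguish all of them, and these coordinates form a $d$-evasive set.

Otherwise, for every $X$, the union of a maximal disjoint family of such lists is a set $H_X$ of size at most $dD$ that meets every $\LL(U)|_X$. In this case we construct an $m$-solution.

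\emph{Making the error small.} Start with the field in which $v_U$ is the indicator of $\LL(U)$, scaled to a unit vector. Every point of $\Gamma(X,W)$ has inner product at least $D^{-1/2}$ with $1_{H_X}$, and so does the centre $c$. Hence $\|c\|_2\ge\gamma:=1/(D\sqrt d)$. Moreover, \eqref{eq:ball} with $c'=0$ gives $\rad^2\Gamma(X,W)=1-\|c\|_2^2$.

Apply Lemma~\ref{lem:centre} with $\rho_j=1-0.99^j$ and the least $J\ge1$ such that $0.99^J\le\gamma^2$. We obtain a field whose vectors have norm at least $a:=0.99^{(j+1)/2}\ge\gamma/2$, and whose error is at most $2a/\sqrt{99}<a/4$.

In a field of error at most $\delta$, each $\Gamma(X,W)$, and hence its centre, lies within $\delta$ of $v_X$. Apply Lemma~\ref{lem:centre} with $J=16$ and $\rho_j=j\delta^2/16$. The error becomes at most $\delta/2$, the minimum norm falls by at most $\delta$, and the range is divided by $4^{17}$.

Put $\lambda=\gamma^4/(256D)$, and repeat this step until the error is at most $\delta=\lambda^2/100$. All norms remain at least $a/2\ge\gamma/4$. Both the first $J$ and the number of repetitions are $O(\log(2Dd))$. So the final range is at least $K/(2Dd)^{O(1)}$, which exceeds $m(10/\lambda^2+1)$ when $C$ is large.

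\emph{Rounding.} In the final field put $p_X(h)=v_X(h)^2$. Since $\|v\|_\infty\ge\|v\|_2^2/\|v\|_1$, every $p_X$ has an entry of size at least $\lambda$. For $X\subseteq U$, Cauchy--Schwarz shows that the marginal of $p_U$ on $X$ is within $2\delta$ of $p_X$ in $\ell_1$.

Let $\Psi(X)=\sum_hp_X(h)^2\in[0,1]$. Starting from $X=\emptyset$, add at most $m$ variables at a time for as long as this lowers $\Psi$ by at least $\lambda^2/10$. The process stops within $10/\lambda^2$ steps. For the final $X$, choose $h$ with $\beta:=p_X(h)\ge\lambda$.

Let $|Y|\le m$. The extensions of $h$ have total $p_{X\cup Y}$-mass $\beta'\in[0.98\beta,1.02\beta]$. Let $b_Y$ be the heaviest extension and let $\mu$ be its mass. Then
\[
\Psi(X)-\lambda^2/10<\Psi(X\cup Y)\le\Psi(X)+4\delta-\beta'(\beta'-\mu).
\]
Thus $\beta'(\beta'-\mu)<0.14\beta^2$, and so $\mu>0.8\beta$. In particular, $b_Y$ is allowed.

For $y\in Y$, the restriction of $b_Y$ to $X\cup\{y\}$ has $p_{X\cup\{y\}}$-mass greater than $0.78\beta$. This is more than half the mass of all extensions of $h$, so the restriction is $b_{\{y\}}$. Hence $y\mapsto b_{\{y\}}(y)$ is an $m$-solution.

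\emph{Running time.} For fixed parameters there are constantly many stages, and each searches through sets of bounded size. Ordering $V$ identifies each $A^U$ with $A^{|U|}$. By induction on the stages, all vectors that can occur then belong to a finite set depending only on the parameters. All arithmetic can therefore be done by table lookup, and the procedure runs in polynomial time.\qed

\end{document}
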